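\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathbf g}
\newcommand{\tg}{\tilde{\mathbf g}}
\newcommand{\bg}{\bar{\mathbf g}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G_2}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\begin{center}
\Large The equivalence problem for four-dimensional Einstein metrics
with two commuting Killing vectors
\\[2ex]
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
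We study local equivalence of $\Lambda$-vacuum metrics of arbitrary signature with two commuting Killing vectors and non-null Killing leaves. We prove that the relations among six first-order scalar invariants determine such a metric on an open dense set, up to a sign which occurs only for orthogonally transitive metrics with Lorentzian leaves. Neither genericity nor functional independence is assumed. There are three exceptions: metrics with $C_\rho=0$, metrics for which a combination of the two Killing vectors is null, and the Wainwright--Marshman waves. In Lorentzian signature this list is exact. For non-exceptional metrics without further Killing vectors, three first-order invariants suffice, whereas no two invariants of any order do. An example shows that the Einstein equations cannot be omitted.

\vspace{0.4cm}
\noindent\footnotesize {\bf Keywords:} differential invariants, metric equivalence problem, Einstein metrics, Wainwright--Marshman waves\\
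{\bf MSC:} 83C20, 53A55, 35Q76.
\end{abstract}

\section{Introduction}

Two exact solutions of Einstein's equations are usually compared through the relations among their scalar differential invariants. The general procedure is that of Cartan and Karlhede, see \cite{Ka} and \cite[Ch.~9]{SKMHH}. It uses the curvature tensor and several of its covariant derivatives. When Killing vectors are known, there are also invariants of the first order, which are much easier to compute. It is natural to ask how much of the metric they determine.

We answer this question for four-dimensional $\Lambda$-vacuum metrics with a two-dimensional Abelian algebra $\cG$ of Killing vectors whose leaves are not null.

For orthogonally transitive vacuum metrics the question goes back to Cosgrove \cite{Cos}. Marvan and Stol\'{\i}n \cite{MS} constructed the first-order invariants $C_\rho,C_\chi,Q_\chi,Q_\gamma$ and showed that they distinguish \emph{generic} metrics of that class. Catalano Ferraioli and Marvan \cite{CM} dropped orthogonal transitivity and found two more invariants, $\ell_\cC$ and $\Theta_{\rm I}^2$. Their equivalence criterion \cite[Theorem~9.5, Corollary~9.6]{CM} asserts that the relations among the six invariants determine the metric under three assumptions: $C_\rho\ell_\cC\neq0$, two of the invariants are functionally independent, and $\cG$ is the full Killing algebra. No field equations are imposed there. In that generality the criterion fails, as Section~\ref{sec:example} shows.

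Here we prove a criterion of this form for $\Lambda$-vacuum metrics, and we remove the assumptions on $\ell_\cC$, on functional independence and on the Killing algebra (Theorem~\ref{thm:main}). In place of $\Theta_{\rm I}^2$ we use another first-order invariant from \cite{CM}. The non-generic cases make up most of the work, and they lead to an explicit list of exceptions. In Lorentzian signature the criterion fails for every metric on the list (Corollary~\ref{cor:iff}). Besides two expected null families, the list contains just one more, the vacuum waves of Wainwright and Marshman \cite{WM}. We also show that the least number of invariants needed for non-exceptional metrics without further Killing vectors is three (Theorems~\ref{thm:three} and~\ref{thm:two}).

Section~\ref{sec:metric} recalls the invariants and gives the example. In Section~\ref{sec:eqs} we write the Einstein equations in an invariant null frame. In Section~\ref{sec:rec} we recover the metric from tensors on the orbit space and introduce the exceptional metrics. Section~\ref{sec:deg} analyses the degenerate solutions, and Section~\ref{sec:equiv} solves the equivalence problem. The number of invariants is the subject of Section~\ref{sec:three}.

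\section{The metric and its first-order invariants}\label{sec:metric}

All objects are smooth. In adapted coordinates $t^1,t^2,z^1,z^2$ the algebra $\cG$ is spanned by $\partial_{z^1},\partial_{z^2}$, and
\begin{equation}\label{metric}
\g=\tg+h_{kl}(dz^k+f^k)(dz^l+f^l).
\end{equation}
Here $\tg$ is a metric, $f^1,f^2$ are $1$-forms and $h=(h_{kl})$ is a nondegenerate symmetric matrix, all defined on the orbit space $\cS$ with coordinates $t^1,t^2$. We allow further Killing vectors. Two metrics are \emph{equivalent} if they are related by a transformation
\[
\bar t^i=\phi^i(t),\qquad \bar z^k=L^k_lz^l+\psi^k(t),\qquad L\in\mathrm{GL}(2,\R),
\]
that is, by an isometry which identifies the two algebras $\cG$. The pair of signatures of $\tg$ and $h$ is the \emph{type} of $\g$. We put
\[
\delta=\sgn\det\tg,\qquad\epsilon=\sgn\det h,\qquad r=e^u=|\det h|^{1/2}.
\]

\subsection{The six invariants and the classifying manifold}

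Write $h^{-1}dh=du\,\mathrm{Id}+\Pi$, so that $\tr\Pi=0$, and let $\Gamma=\frac12\tr\Pi^2$. The invariant quadratic forms of \cite{MS,CM} are
\[
\rho=4\,du^2,\qquad\chi=du^2-\Gamma,\qquad\gamma=-\Gamma .
\]
The trace and determinant of a form $\mu$ with respect to $\tg$ are denoted by $C_\mu$ and $Q_\mu$. The curvature vector $\cC=\cC^k\partial_{z^k}$ is defined by $df^k=-\cC^k\,\mathrm{vol}_{\tg}$. It vanishes if and only if $\g$ is orthogonally transitive. With $\cC_k=h_{kl}\cC^l$ and $\mathcal X=2\grad u$, let
\[
\ell=\ell_\cC=\cC^k\cC_k,\qquad\Upsilon=\cC^k\cC^l\,\mathcal X(h_{kl}).
\]
In the notation of \cite[\S5.5]{CM}, $\Upsilon=-4\ell_\cC\mathbf T^{(3)}_{(3)(1)}$. These first-order invariants define a map
\[
I=(C_\rho,C_\chi,Q_\chi,Q_\gamma,\ell_\cC,\Upsilon)\colon\cS\to\R^6 .
\]
We call $\g$ \emph{regular} if $I$ is a submersion onto an embedded submanifold $\Sigma(\g)$. This is the \emph{classifying manifold}, and its dimension $0$, $1$ or $2$ is the \emph{rank} of $\g$. Every metric is regular near each point of an open dense set. In rank two, equality of classifying manifolds means that the six invariants are locally the same functions of two of them.

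If $\cC=0$ and $\epsilon=-1$, then replacing $h$ by $-h$ gives a metric $\g^-$ of the same type and with the same invariants. We call it the \emph{companion} of $\g$. We say that $\g$ and $\bg$ are \emph{almost equivalent} if, near each point of an open dense subset of $\cS$, either $\g$ or its companion (where it has one) is equivalent to an open part of $\bg$, and vice versa. A bar always refers to the second metric and never to complex conjugation.

\begin{rem}\label{rem:shrink}
To prove a local statement on an open dense set, it suffices to prove it somewhere in every non-empty open set. We shall therefore shrink $\cS$ without notice. In particular, each of the finitely many functions and forms in an argument is taken to be either identically zero (written $=0$) or nowhere zero (written $\ne0$). The lemmas and propositions below are understood in this sense. Two metrics with a common classifying manifold are shrunk together, so that it remains common.
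\end{rem}

\subsection{The Ricci tensor and an example}\label{sec:example}

Let $\nabla,\dv,\Delta$ and the Gaussian curvature $K$ refer to $\tg$. By the standard formulas for a submersion (see \cite[Ch.~9]{Bes}, \cite{Ger}), the vertical and horizontal parts of the Ricci tensor of $\g$ are
\begin{equation}\label{ricci}
-\frac1{2r}\dv(r\,h^{-1}dh)^k_l+\tfrac12\delta\,\cC^k\cC_l,
\qquad
(K-\tfrac12\delta\ell)\,\tg-\nabla du-\tfrac12(du^2+\Gamma).
\end{equation}
The mixed part vanishes if and only if $d(r\,\cC_k)=0$. In particular, the companion of a $\Lambda$-vacuum metric is $\Lambda$-vacuum.

For a constant $k>0$, consider on $x,y>0$ the metric
\[
\g_k=dx^2+dy^2+x^2\bigl[(dz^1)^2+(dz^2+kxy\,dy)^2\bigr].
\]
The invariants $C_\rho=16/x^2$ and $\ell=k^2x^2y^2$ are independent and fill the positive quadrant. The remaining ones are
\[
C_\chi=\tfrac14C_\rho,\qquad Q_\chi=Q_\gamma=\Theta_{\rm I}=0,\qquad\Upsilon=\tfrac12C_\rho\ell ,
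\]
whatever the value of $k$. An equivalence preserves $x$ and $ky$, and hence also $|d(ky)|^2=k^2$. So the metrics $\g_k$ are pairwise inequivalent.

They also have no further Killing vectors, even locally. Indeed, by \eqref{ricci} the Ricci eigenvalues are $-x^{-2}$, $\frac12\ell-x^{-2}$, $-\frac12\ell$, $-\frac12\ell$, so a Killing vector annihilates $x$ and $y$. After subtraction of an element of $\cG$ it vanishes at a point. Its flow fixes there the three independent vectors $\grad x$, $\grad y$, $[\grad x,\grad y]$, the gradients being those of $\g_k$. Hence it is zero.

Thus \cite[Theorem~9.5]{CM} does not hold without field equations. The proof given there treats the components of the invariant coframe, in coordinates formed by first-order invariants, as first-order quantities, although they involve second derivatives.

\section{$\Lambda$-vacuum Einstein equations in an invariant null frame}\label{sec:eqs}

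From now on all metrics satisfy $\mathrm{Ric}=\Lambda\g$, that is,
\begin{gather}
d(r\,\cC_k)=0,\label{Ea}\\
r^{-1}\dv(r\,h^{-1}dh)=\delta\,(\cC^k\cC_l)-2\Lambda\,\mathrm{Id},\label{Eb}\\
\nabla du+\tfrac12(du^2+\Gamma)=(K-\Lambda-\tfrac12\delta\ell)\,\tg.\label{Ec}
\end{gather}

\subsection{The forms $A$, $B$ and $\omega$}

In a basis of $\cG$ with $h_{11}\ne0$ we write
\begin{equation}\label{PQ}
h=\pm r\bigl[e^P(dz^1+Q\,dz^2)^2+\epsilon e^{-P}(dz^2)^2\bigr].
\end{equation}
Let $j=1$ if $\epsilon=-1$, and $j=\mathrm i$ if $\epsilon=1$. Put
\[
\omega=je^PdQ,\qquad A=dP+\omega,\qquad B=dP-\omega .
\]
Then
\begin{equation}\label{AB}
\Gamma=dP^2-\omega^2=AB,\qquad d\omega=-\tfrac12A\wedge B .
\end{equation}
The substitution $z^2\to-z^2$ changes the sign of $\omega$ and exchanges $A$ with $B$.

We have $h=\pm r\,\vartheta^1\vartheta^2$, where
\[
\vartheta^{1},\vartheta^2=e^{P/2}(dz^1+Q\,dz^2)\pm j^{-1}e^{-P/2}dz^2 .
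\]
Regarded as functions on $\cS$ with values in the complexified dual of $\cG$, these satisfy the linear system
\begin{equation}\label{linear}
2\,d\vartheta^1=\omega\,\vartheta^1+B\,\vartheta^2,\qquad
2\,d\vartheta^2=A\,\vartheta^1-\omega\,\vartheta^2 .
\end{equation}

\begin{lem}\label{lem:null}
The algebra $\cG$ contains a nonzero null vector field if and only if $\epsilon=-1$ and $\Gamma=0$. This is the case whenever $\ell=0$ and $\cC\ne0$.
\end{lem}

\begin{proof}
If there is such a field, then in a suitable basis
\begin{equation}\label{hnull}
h=r\bigl[2\,dz^1dz^2+\psi\,(dz^1)^2\bigr],
\end{equation}
whence $\epsilon=-1$ and $\Gamma=0$. Conversely, let $\epsilon=-1$ and, say, $A=0$. By \eqref{linear} the null line $\ker\vartheta^2\subset\cG$ is constant. Finally, if $\ell=0$ and $\cC\neq0$, then the constant covector $r\,\cC_k\,dz^k$ is null, and so is its kernel.
\end{proof}

A basis with $h_{11}\ne0$ and $\cC_1=0$ will be called \emph{normal}. Such a basis obviously exists if $\cC=0$. If $\ell\neq0$, then \eqref{Ea} allows us to make $\cC_1=0$, and $\ell=h_{11}(\cC_2)^2/\det h$ shows that $h_{11}\ne0$. In a normal basis
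\begin{equation}\label{ell}
\ell=\pm\epsilon\,(r\,\cC_2)^2e^{P-3u},\qquad r\,\cC_2=\mathrm{const},
\end{equation}
with the same sign as in \eqref{PQ}.

\subsection{The frame $\{E_+,E_-\}$ in the case when $C_\rho\neq0$}

Let $\kappa=|du|^2=\frac14C_\rho\ne0$. Denote by $E_+,E_-$ the two null vector fields of $\tg$ with $E_\pm u=1$. They are real if $\delta=-1$ and complex conjugate if $\delta=1$. They are invariant up to exchange.

We work in a normal basis. Subscripts $\pm$ on a $1$-form denote its values on $E_\pm$, and $p_\pm=E_\pm P$. Put
\[
a=\Gamma(E_+,E_+),\qquad b=\Gamma(E_+,E_-),\qquad c=\Gamma(E_-,E_-),
\]
\[
\lambda=\frac{\delta\ell}{2\kappa},\qquad m=\lambda-1-\frac{2\Lambda}{\kappa},\qquad
w=\ln|\kappa|,\qquad v=\ln|\ell|\quad(\text{if }\ell\ne0).
\]
We have $\tg(E_+,E_-)=2/\kappa$, $\mathcal X=\kappa(E_++E_-)$ and $\cC^k\cC^l dh_{kl}=\ell\,(du-dP)$. Therefore
\begin{equation}\label{dict}
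\begin{gathered}
C_\chi=\kappa(1-b),\qquad 4Q_\gamma=\kappa^2(b^2-ac),\\
4(Q_\chi-Q_\gamma)=\kappa^2(a+c-2b),\qquad\Upsilon=\kappa\ell\,(2-p_+-p_-).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:frame}
Let $C_\rho\ne0$. In a normal basis one has
\begin{gather}
[E_+,E_-]=m\,(E_+-E_-),\label{F1}\\
E_+w=m-\tfrac12-\tfrac12a,\qquad E_-w=m-\tfrac12-\tfrac12c,\label{F2}\\
E_\pm\ell=(p_\pm-3)\,\ell,\label{F3}\\
\begin{aligned}
E_\mp p_\pm&=-(m+\tfrac12)p_\pm-\tfrac12p_\mp-\omega_+\omega_--\lambda,\\
E_\mp\omega_\pm&=-(m+\tfrac12)\omega_\pm-(p_\pm+\tfrac12)\omega_\mp .
\end{aligned}\label{F4}
\end{gather}
\end{prop}

\begin{proof}
Take null coordinates $x,y$, complex conjugate if $\delta=1$, so that $\tg=2q\,dx\,dy$. Then
\[
E_+=u_x^{-1}\partial_x,\qquad E_-=u_y^{-1}\partial_y,\qquad\kappa=2u_xu_y/q .
\]
The trace of \eqref{Eb} is $\Delta u+\kappa=\frac12\delta\ell-2\Lambda$. Equivalently, $u_{xy}=mu_xu_y$, which gives \eqref{F1}. Next,
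\[
E_+w=m+\frac{u_{xx}-u_xq_x/q}{u_x^2}=m+(\nabla du)(E_+,E_+),
\]
and similarly for $E_-$. So \eqref{F2} is the trace-free part of \eqref{Ec}. Equation \eqref{F3} follows from \eqref{ell}. Modulo the trace, the first column of \eqref{Eb} reads
\begin{equation}\label{wave}
r^{-1}\dv(r\,dP)=\epsilon e^{2P}|dQ|^2-\tfrac12\delta\ell,\qquad\dv(re^{2P}dQ)=0 .
\end{equation}
This is \eqref{F4}, since $\Delta=\kappa(E_\mp E_\pm+mE_\pm)$.
\end{proof}

Adding and subtracting equations \eqref{F4}, we obtain
\begin{equation}\label{F5}
\begin{aligned}
E_\mp A_\pm&=-(m+\tfrac12+\omega_\mp)A_\pm-\tfrac12A_\mp-\lambda,\\
E_\mp B_\pm&=-(m+\tfrac12-\omega_\mp)B_\pm-\tfrac12B_\mp-\lambda .
\end{aligned}
\end{equation}
Since $a=A_+B_+$ and $c=A_-B_-$, it follows that
\begin{equation}\label{F6}
E_-a=-(2m+1)a-b-2\lambda p_+,\qquad E_+c=-(2m+1)c-b-2\lambda p_- .
\end{equation}

\section{Reconstruction of the metric and the exceptional cases}\label{sec:rec}

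For orthogonally transitive metrics, the idea of recovering $h$ from $\gamma$ is due to Cosgrove \cite{Cos}; see also \cite{MS}. We need it in the following form.

\begin{lem}\label{lem:rec}
Let $\g$ and $\bg$ be $\Lambda$-vacuum metrics of the same type over $\cS$, with the same $\tg$, $du$, $\Gamma$ and $\ell$. Assume that $C_\rho\ne0$ and that $\cG$ contains no nonzero null field. Then $\bg$ is equivalent to $\g$ or to its companion, by a transformation which is the identity on $\cS$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:null}, either $\ell\ne0$ or $\cC=\bar\cC=0$. Choose normal bases. We claim that, possibly after the substitution $\bar z^2\to-\bar z^2$,
\begin{equation}\label{gauge}
\bar A=\mu A,\qquad\bar B=B/\mu,\qquad\bar\omega=\omega-d\mu/\mu ,
\end{equation}
where $\mu$ is real if $\epsilon=-1$ and $|\mu|=1$ if $\epsilon=1$.

If $\ell\ne0$, then $d\bar P=dP$ by \eqref{F3} and $\bar\omega=\pm\omega$ by \eqref{AB}, so we take $\mu=1$. If $\cC=0$ and $\Gamma=0$, then $\epsilon=1$, all the forms vanish, and again $\mu=1$. If $\cC=0$ and $\Gamma\ne0$, the first two relations follow from $AB=\bar A\bar B$. Here $A_+\ne0$ and $A_-\neq0$, because by \eqref{F5} the vanishing of one implies that of the other. Comparing equations \eqref{F5} for $A$ and for $\bar A=\mu A$ now gives the third relation.

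Choose $\nu$ with $\nu^2=|\mu|$ if $\epsilon=-1$, and $\nu^2=\mu$ if $\epsilon=1$. By \eqref{gauge}, the pair $(\vartheta^1/\nu,\ \mu\vartheta^2/\nu)$ solves the same system \eqref{linear} as $(\bar\vartheta^1,\bar\vartheta^2)$. The two pairs therefore differ by a constant linear substitution of $z^1,z^2$. It is real, because both pairs are real or both consist of conjugate elements. Since $\bar r/r$ is constant, a further rescaling gives $\bar h=\pm h$.

The sign is $+$ if $\epsilon=1$, because the types agree. It is also $+$ if $\ell\ne0$, by \eqref{ell} and $\mu=1$. In the latter case $\cC_kdz^k$ and $\bar\cC_kdz^k$ are multiples of $\vartheta^1-\vartheta^2$ of equal length. So $\bar\cC=\pm\cC$, and the sign can be corrected by $z\to-z$. In every case the forms $\bar f^k-f^k$ are now closed, and a shift $z^k\to z^k+\psi^k(t)$ removes them.
\end{proof}

Next consider the metrics
\begin{equation}\label{WM}
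\begin{gathered}
\g=\pm2r^{-3/8}e^{n(y)}\,dx\,dy\pm\bigl[r^{1/2}(dz^1+W(y)\,dz^2)^2+\epsilon\,r^{3/2}(dz^2)^2\bigr],\\
r=x+y,\qquad2n'=\epsilon\,W'^2,
\end{gathered}
\end{equation}
where $W$ is arbitrary and the two signs are independent. They satisfy \eqref{Ea}--\eqref{Ec} with $\Lambda=0$. For $\epsilon=1$ they are the vacuum members of the Wainwright--Marshman family \cite{WM}. Here $E_+=r\partial_x$, $E_-=r\partial_y$ and
\begin{equation}\label{WMinv}
\cC=0,\qquad a=b=\tfrac14,\qquad c=\tfrac14+2rn',\qquad|\kappa|=2r^{-13/8}e^{-n}.
\end{equation}
Hence the rank is two exactly where $13n''\ne8n'^2$.

A $\Lambda$-vacuum metric will be called \emph{exceptional} if one of the following holds on some non-empty open subset of $\cS$:
\begin{description}
\item[(E1)] $C_\rho=0$;
\item[(E2)] a nonzero element of $\cG$ is null;
\item[(E3)] the metric is equivalent to \eqref{WM} with $13n''\ne8n'^2$.
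\end{description}
Lorentzian metrics satisfying (E1) are $pp$-waves \cite[\S7]{CM}. By Lemma~\ref{lem:null}, the family (E2) contains the orthogonally intransitive metrics of the Kundu class $\ell_\cC=0$, see \cite{Kun} and \cite[\S7.3]{CM}.

\section{Degenerate solutions}\label{sec:deg}

In this section $C_\rho\ne0$. We examine the situations in which the classifying manifold might fail to determine the frame $E_\pm$.

\subsection{The case when $\ell_\cC\ne0$}

\begin{lem}\label{lem:A}
Let $\ell\ne0$ and $a=c$. If $a+b\ne0$, then
\[
(p_+-p_-)^2=(a-b)\Bigl(2-\frac{(p_++p_-)^2}{a+b}\Bigr).
\]
If $a+b=0$, then $p_+=p_-=0$.
\end{lem}

\begin{proof}
Put $U=\frac12(E_++E_-)$ and $V=\frac12(E_+-E_-)$. In this frame $\Gamma$ is diagonal, with entries $\frac12(a+b)$ and $\frac12(a-b)$. The first assertion expresses the degeneracy of the form $\Gamma-dP^2=-\omega^2$.

Let $a+b=0$, so that $A(U)B+B(U)A=0$. Neither $A$ nor $B$ vanishes, by \eqref{F5} and $\lambda\ne0$. Evaluating on $U$ shows that one of $A(U),B(U)$ is zero, and then so is the other. Thus $p_\pm=\pm p$ and $\omega_\pm=\pm k$ for some functions $p,k$. Proposition~\ref{prop:frame} becomes
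\begin{gather*}
[U,V]=-mV,\qquad Up=-mp,\qquad Vp=\lambda-k^2,\qquad Uk=-mk,\qquad Vk=-pk,\\
Vm=\lambda p,\qquad U\lambda=-\lambda\bigl(m+\tfrac52-\tfrac12(p^2-k^2)\bigr).
\end{gather*}
The commutation relation applied to $k$ gives $\lambda pk=0$. Suppose that $p\ne0$. Then $k=0$, and the same relation applied to $p$ gives $2m+3p^2=5$. Applying $V$ we get $8\lambda p=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:B}
Let $\ell\ne0$. Suppose that $w,v,p_+,\omega_+$ are functions of a single real function $s$ with $ds\ne0$. Then $\g$ is not of rank two.
\end{lem}

\begin{proof}
Assume that the rank is two. Then $p_-$ and $\omega_-$ are not both functions of $s$. If $\delta=1$, they are conjugate to $p_+$ and $\pm\omega_+$. Hence $\delta=-1$.

Put $\tau=E_-s$, and let a prime denote $d/ds$. Note that $m$ and $\lambda$ are functions of $s$. By \eqref{F2} and \eqref{F3},
\[
p_-=3+v'\tau,\qquad p_-^2-\omega_-^2=c=2m-1-2w'\tau .
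\]
So $\tau$ is not a function of $s$, and $s,\tau$ are coordinates.

Equations \eqref{F4} for $E_-p_+=p_+'\tau$ and $E_-\omega_+=\omega_+'\tau$ show that $\omega_-$ is affine in $\tau$, unless $\omega_+=0$ and $p_+=-\frac12$. In the latter event the first equation makes $p_-$ a function of $s$. Then $v'=0$, and \eqref{F3} gives $p_+=3$, which is absurd.

Thus $A_-$, $B_-$ and their product $c$ are all affine in $\tau$. Exactly one factor is independent of $\tau$, say $B_-=\zeta(s)$. It follows that $v'\ne0$, and we may take $s=v$. Then
\[
A_-=2\tau+6-\zeta,\qquad\omega_-=\tau+3-\zeta .
\]
Comparing coefficients of $\tau$ in the equations for $E_-w$, $E_-A_+$ and $E_-B_+$, we find
\begin{equation}\label{coeff}
\begin{aligned}
w'&=-\zeta,&\qquad 2m-1&=\zeta(6-\zeta),\\
A_+'&=-A_+-1,&\lambda&=-(m+\tfrac72-\zeta)A_+-3+\tfrac12\zeta,\\
B_+'&=B_+,&\lambda&=-(m-\tfrac52+\zeta)B_+-\tfrac12\zeta .
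\end{aligned}
\end{equation}
In particular $\lambda'=(1-w')\lambda=(1+\zeta)\lambda$. The identity $E_+w=w'E_+v$ reduces to
\[
(A_+-\zeta)(B_+-\zeta)=0 .
\]

If $B_+=\zeta$, then $\lambda$ is a cubic polynomial in $\zeta$ vanishing at $\zeta=0$. So $\zeta'=\zeta\ne0$ and $\zeta\,d\lambda/d\zeta=(1+\zeta)\lambda$. No nonzero polynomial satisfies this equation.

If $A_+=\zeta$, then $\lambda$ is again a cubic polynomial in $\zeta$, and $\zeta'=-(1+\zeta)$. For $\zeta\ne-1$ we get $d\lambda/d\zeta=-\lambda$, which is impossible. For $\zeta=-1$, equations \eqref{coeff} give $m=-3$, $\lambda=-2$ and $B_+=-\frac5{13}$. This contradicts $B_+'=B_+$.
\end{proof}

\subsection{The case when $\cC=0$}

Let $\cC=0$ and $\Gamma\ne0$. As in the proof of Lemma~\ref{lem:rec}, the functions $A_\pm,B_\pm$ do not vanish. Put
\[
\xi=\frac{A_-}{A_+},\qquad\eta=\frac{B_-}{B_+},\qquad
\alpha=\frac{E_+A_+}{A_+}+\omega_+,\qquad\beta=\frac{E_+B_+}{B_+}-\omega_+ .
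\]
Then
\begin{equation}\label{roots}
2b=a(\xi+\eta),\qquad c=a\xi\eta,\qquad E_+a=(\alpha+\beta)a .
\end{equation}
Moreover,
\begin{align}
E_+\xi&=-(m+\tfrac12+\alpha)\xi-\tfrac12,\label{xi}\\
2E_-\alpha&=(\alpha+\tfrac12-a)\xi+a\eta-2m\alpha-(m+1)a-\tfrac12,\label{alpha}
\end{align}
and the same equations hold with $(\xi,\alpha)$ and $(\eta,\beta)$ exchanged.

Equation \eqref{xi} is immediate from \eqref{F5}. To obtain \eqref{alpha}, note that the form $\varpi=dA_+/A_++\omega$ has components $\varpi_+=\alpha$ and $\varpi_-=-m-\frac12-\frac12\xi$. By \eqref{AB} and \eqref{F1},
\[
E_+\varpi_--E_-\alpha-m(\alpha-\varpi_-)=\tfrac12a(\xi-\eta).
\]
It remains to substitute \eqref{xi}, \eqref{F2} and $dm=-(m+1)\,dw$.

\begin{lem}\label{lem:C}
Let $\cC=0$, $\Gamma\ne0$, $\delta=-1$ and $dw\wedge dc\ne0$. If $a,\alpha,\beta$ are functions of $w$, then $\Lambda=0$ and {\rm(E3)} holds.
\end{lem}

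\begin{proof}
The functions $w$ and $\tau=E_-w=m-\frac12-\frac12a\xi\eta$ are coordinates. Let a prime denote $d/dw$. The first equation \eqref{F6}, and its sum with \eqref{alpha}, read
\begin{align}
2a'\tau&=-a(\xi+\eta+4m+2),\label{C1}\\
2(a'+\alpha')\tau&=(\alpha+\tfrac12-2a)\xi-2m\alpha-(5m+3)a-\tfrac12 .\label{C2}
\end{align}

We first show that $\alpha=\beta=2a-\frac12$. Otherwise, by \eqref{C2} or its counterpart for $\beta$, one of $\xi,\eta$ is affine in $\tau$. By \eqref{C1} so is the other. Their product is affine too, so exactly one of them is a function of $w$. By symmetry let it be $\eta$, and put $\zeta=a\eta\neq0$.

The coefficients of $\xi$ in \eqref{C1}, in \eqref{alpha} and in its counterpart give
\[
\zeta a'=a,\qquad\zeta\alpha'=a-\alpha-\tfrac12,\qquad\zeta\beta'=-a .
\]
We may thus take $a$ as the independent variable. Integrating, and using $m'=-(m+1)$, we obtain
\begin{equation}\label{C3}
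R:=\alpha+\beta=-\frac a2+c_0+\frac{c_1}a,\qquad a\,\frac{dm}{da}=-\zeta(m+1),
\end{equation}
with constants $c_0,c_1$. The terms of \eqref{C1} free of $\xi$, and the last equation \eqref{roots}, give
\begin{equation}\label{C4}
2m-1=-\zeta\,(4m+2+\zeta/a),\qquad2m-1=a+2\zeta R .
\end{equation}
Elimination of $m$ yields
\[
(4R+1/a)\,\zeta^2+(2R+2a+4)\,\zeta+a=0 .
\]
Hence $\zeta$ and $m$ are algebraic functions of $a$, and \eqref{C3}, \eqref{C4} persist under analytic continuation to $a=\infty$. After division by $a$, the quadratic tends there to $-2\zeta^2+\zeta+1$, whose roots $1$ and $-\frac12$ are simple. So $\zeta$ is holomorphic at infinity.

If $\zeta(\infty)=1$, the first equation \eqref{C4} shows that $m$ is holomorphic at infinity with $m(\infty)=-\frac16$. The two sides of the differential equation in \eqref{C3} then tend to $0$ and $-\frac56$. If $\zeta(\infty)=-\frac12$, the second equation \eqref{C4} gives $m\sim\frac34a$. The two sides are then asymptotic to $\frac34a$ and $\frac38a$. Both cases are impossible.

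Thus $\alpha=\beta=2a-\frac12$, and \eqref{C2} becomes
\[
6a'\tau=m-\tfrac12-(9m+3)a .
\]
Both sides must vanish. From $a'=0$ and \eqref{roots} we get $\alpha=\beta=0$ and $a=\frac14$. Then $m=-1$, that is, $\Lambda=0$. By \eqref{C1}, $\xi+\eta=2$ and $b=\frac14$.

Now $\Delta r=0$, so there are null coordinates with $r=x+y$ and $E_+=r\partial_x$. Equation \eqref{xi} reads $r\xi_x=\frac12(\xi-1)$. The function $\xi-1=1-\eta$ is real if $\epsilon=-1$ and imaginary if $\epsilon=1$. Hence $\xi-1=2j\sqrt r\,W'(y)$ with $W$ real, and $c=\frac14+\epsilon rW'^2$. Equations \eqref{F2} determine $\kappa$ up to a constant factor. So $\tg$, $du$ and $\Gamma$ are those of a metric \eqref{WM}. Lemma~\ref{lem:rec} gives the equivalence, and the rank is two by hypothesis.
\end{proof}

\section{The equivalence problem for $\Lambda$-vacuum metrics}\label{sec:equiv}

\subsection{The non-exceptional case}

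\begin{thm}\label{thm:main}
Let $\g$ and $\bg$ be regular $\Lambda$-vacuum metrics of the form \eqref{metric}, with the same $\Lambda$ and of the same type. Assume that $\g$ is not exceptional. If the invariants
\[
C_\rho,\quad C_\chi,\quad Q_\chi,\quad Q_\gamma,\quad\ell_\cC,\quad\Upsilon
\]
satisfy the same relations for both metrics, that is, if\/ $\Sigma(\g)=\Sigma(\bg)$, then $\g$ and $\bg$ are almost equivalent. Conversely, a metric equivalent to $\g$ or to its companion has the classifying manifold $\Sigma(\g)$.
\end{thm}

\begin{proof}
The converse is clear. Let $\Sigma$ be the common classifying manifold. By Remark~\ref{rem:shrink} and Lemma~\ref{lem:null} we may assume that $\kappa\ne0$, and that either $\ell\ne0$ or $\cC=\bar\cC=0$.

By \eqref{dict}, the quantities $\kappa,\ell,\lambda,m,b,a+c,ac$ are the same functions on $\Sigma$ for both metrics. If $\ell\ne0$, so is $p_++p_-$. We label $E_\pm$ and $\bar E_\pm$ so that $a$ and $c$ are also the same functions on $\Sigma$. If $a=c$, this leaves the labelling free. When $a=c$ and $\ell\neq0$, Lemma~\ref{lem:A} allows us to choose it so that $p_+$ and $p_-$ are the same functions on $\Sigma$.

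It suffices to prove that
\begin{equation}\label{goal}
E_\pm\text{ and }\bar E_\pm\text{ project to the same vector fields on }\Sigma .
\end{equation}
Indeed, the fields $(E_\pm,\bar E_\pm)$ are then tangent to the submanifold $\{I=\bar I\}$ of $\cS\times\bar\cS$. By \eqref{F1} they, or their real and imaginary parts, span an involutive distribution. Its leaves are graphs of local diffeomorphisms $\varphi$ with $\bar I\circ\varphi=I$ and $\varphi_*E_\pm=\bar E_\pm$. (This is Cartan's technique of the graph \cite{Ol}.) Such a map matches $\tg$, $du$, $\Gamma$ and $\ell$, so Lemma~\ref{lem:rec} applies.

\smallskip
\emph{Ranks zero and one.} In rank zero \eqref{goal} is trivial. If $w$ and $\ell$ are both constant, then \eqref{F2}, \eqref{F3} and \eqref{F6} show in turn that $a,c$, then $\lambda p_\pm$, then $b$ are constant. Thus, in positive rank, $w$ or $\ell$ is non-constant.

In rank one with $dw\neq0$, the function $w$ is a coordinate on $\Sigma$, and \eqref{goal} follows from \eqref{F2}. If $dw=0$, then $a=c$ by \eqref{F2}, and $\ell$ is a coordinate on $\Sigma$. Now \eqref{goal} follows from \eqref{F3} and our labelling.

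\smallskip
In rank two we identify $\cS$ and $\bar\cS$ with $\Sigma$ and put $D_\pm=\bar E_\pm-E_\pm$. By \eqref{F2}, $D_\pm w=0$. By symmetry it is enough to show that $D_-=0$.

\smallskip
\emph{Rank two, $\ell\ne0$.} We claim first that $D_\pm v=0$. For $a=c$ this follows from the labelling and \eqref{F3}. Let $a\ne c$. Then $w_\pm:=E_\pm w$ are distinct, so $dw\ne0$. If $v$ is a function of $w$, the claim is obvious. Otherwise $w,v$ are coordinates, $D_\pm=d_\pm\partial_v$, and $\bar p_\pm-p_\pm=d_\pm$ by \eqref{F3}. Subtracting equations \eqref{F6} for the two metrics, we get
\begin{equation}\label{dd}
a_v\,d_-+2\lambda\,d_+=0,\qquad c_v\,d_++2\lambda\,d_-=0 .
\end{equation}
The invariant $\Upsilon$ gives $d_++d_-=0$. If $d_\pm\ne0$, then $a_v=c_v=2\lambda=2m_v$. By \eqref{F2}, $w_\pm$ then depend on $w$ only. Applying \eqref{F1} to $w$ gives
\[
m\,(w_+-w_-)=w_+\frac{dw_-}{dw}-w_-\frac{dw_+}{dw}.
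\]
So $m$ depends on $w$ only, contrary to $m_v=\lambda\ne0$. This proves the claim.

Hence $p_\pm$ and $\omega_+\omega_-=p_+p_--b$ are the same for both metrics. By \eqref{F4} and \eqref{F6}, $D_-p_+=D_-a=0$. Let $s$ be one of $w,v$ with $ds\ne0$. If $D_-\ne0$, then every function annihilated by $D_-$ is a function of $s$. This applies to $w$, $v$, $p_+$ and $\omega_+^2=p_+^2-a$, which contradicts Lemma~\ref{lem:B}.

\smallskip
\emph{Rank two, $\cC=0$.} Here $dw\ne0$, and \eqref{F6} gives $D_-a=D_+c=0$. Suppose that $D_-\ne0$. Then $a$ is a function of $w$. By \eqref{F6} and \eqref{F2}, $b$ is a function of $w$ and $c$. As the rank is two, $dw\wedge dc\ne0$. Consequently $D_+=0$ and $\Gamma\ne0$. Also $\delta=-1$, since otherwise $c$ would be conjugate to $a$.

By \eqref{roots}, the functions $\xi,\eta$ are the same for both metrics, possibly after $\bar z^2\to-\bar z^2$. Since $D_+=0$ and $\xi\eta\ne0$, equation \eqref{xi} and its counterpart show that $\alpha,\beta$ are the same as well. Then \eqref{alpha} and its counterpart give $D_-\alpha=D_-\beta=0$. So $\alpha,\beta$ are functions of $w$. By Lemma~\ref{lem:C} the metric $\g$ is exceptional, a contradiction.
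\end{proof}

\begin{rem}\label{rem:five}
Suppose that $dw\wedge dv\ne0$ and $a_vc_v\ne4\lambda^2$. Then \eqref{dd} alone gives $D_\pm=0$, so the first five invariants suffice. Under these two inequalities the criterion of \cite{CM} therefore holds with its original invariants, among $\Lambda$-vacuum metrics of the given type.
\end{rem}

\begin{rem}
Companions cannot be ignored. The companion of the Schwarzschild metric, taken with respect to the time translation and a rotation, is its double Wick rotation. The two Killing algebras are $\R\oplus\mathfrak{so}(3)$ and $\R\oplus\mathfrak{so}(2,1)$.
\end{rem}

The existence of two independent invariants, which is a hypothesis in \cite{MS,CM}, turns out to follow from the absence of further symmetry.

\begin{cor}\label{cor:Killing}
Let $\g$ be a non-exceptional $\Lambda$-vacuum metric, no open part of which has a Killing vector outside $\cG$. Then $\g$ has rank two on an open dense set.
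\end{cor}

\begin{proof}
Otherwise some open part is regular of rank at most one. Apply the preceding proof with $\bg=\g$. Let $o_s$ be a regular curve in a fibre of $I$. The leaves through the points $(o_0,o_s)$ give a smooth family $\varphi_s$ with $\varphi_0=\mathrm{id}$. The construction in Lemma~\ref{lem:rec} depends smoothly on $s$, and by continuity no change of sign occurs in it. It lifts $\varphi_s$ to a smooth family of local isometries starting at the identity. The derivative at $s=0$ is a Killing vector which is not tangent to the Killing leaves.
\end{proof}

\subsection{The exceptional cases}

\begin{prop}\label{prop:sharp}
Suppose that {\rm(E2)} or {\rm(E3)} holds, or that $\g$ is Lorentzian and {\rm(E1)} holds. Then there is a $\Lambda$-vacuum metric of the same type and with the same classifying manifold which is nowhere equivalent to $\g$ or to its companion.
\end{prop}

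\begin{proof}
(E3) Fix a point; there $W'\neq0$. Change $W$ so that $W''$ is slightly altered at this point, while $W'$ and $n$ are not. By \eqref{WMinv}, the two classifying manifolds are neighbourhoods of the same point in one fixed surface. The invariant
\[
E_+a+E_-c=2rn'+2r^2n''
\]
takes different values at the point. On small neighbourhoods its two ranges are disjoint.

(E2) Take $h$ in the form \eqref{hnull}. The $(1,2)$ entry of \eqref{Eb} gives $\cC^1=0$, so we may assume that
\[
\g=\tg+r\,dz^1\,(2\,dz^2+2f^2+\psi\,dz^1).
\]
The substitution $(z^1,z^2)\to(sz^1,z^2/s)$ multiplies $f^2$ by $s$ and $\psi$ by $s^2$. As $s\to0$ we obtain a $\Lambda$-vacuum metric $\g_0$, with $f^2=0$ and $\psi=0$, which has the same invariants. Let $\g_1$ be the metric with $f^2=0$ and with $\psi$ a local solution of the linear equation $\dv(r\,d\psi)=0$ such that $d\psi\ne0$. It is $\Lambda$-vacuum by \eqref{Ea}--\eqref{Ec}, and it has the same invariants as $\g_0$. The invariant condition $\Pi=0$ holds for $\g_0$ and fails everywhere for $\g_1$. One of them is the required metric.

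(E1) If $\delta=1$, then $du=0$ and $\epsilon=-1$. By \eqref{Ec}, the product $\Gamma=AB$ of two real forms is a multiple of the definite form $\tg$. So $\Gamma=0$, and (E2) holds.

If $\delta=-1$, then $h$ is definite and $u_y=0$ in suitable null coordinates. Equation \eqref{Ec} gives $\Gamma(\partial_y,\partial_y)=0$, whence $h_y=0$. The left-hand side of \eqref{Eb} then vanishes, which forces $\Lambda=0$ and $\cC=0$. All six invariants are zero. The same is true of the Ricci-flat metrics
\[
2\,dx\,dy\pm\bigl[\cos^2(kx)\,(dz^1)^2+\cosh^2(kx)\,(dz^2)^2\bigr],\qquad k=0,1,\quad 0<x<1 .
\]
They are distinguished by the condition $dh=0$, so one of them is the required metric.
\end{proof}

Combining this with Theorem~\ref{thm:main}, we obtain

\begin{cor}\label{cor:iff}
A Lorentzian $\Lambda$-vacuum metric \eqref{metric} is non-exceptional if and only if each of its regular open parts is determined by its classifying manifold, up to almost equivalence, among the regular $\Lambda$-vacuum metrics of the same type.
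\end{cor}

\begin{rem}
The exception (E3) disappears if the second-order invariant $E_+a+E_-c$ is added to the list. Indeed, in the last part of the proof of Theorem~\ref{thm:main} we found $D_+=0$ and $dw\wedge dc\ne0$. The new invariant gives $D_-c=0$, hence $D_-=0$. By contrast, the limit argument above shows that no continuous invariant of any order separates $\g_0$ from $\g_1$.
\end{rem}

\section{The least number of invariants}\label{sec:three}

We now consider non-exceptional metrics of rank two. By Corollary~\ref{cor:Killing}, this covers the non-exceptional metrics without further Killing vectors. Their $k$-jets depend on a number of parameters that grows only linearly with $k$. This permits a transversality argument of the kind used for Whitney's embedding theorem and in observability theory \cite{GK}.

\subsection{Three invariants suffice}

\begin{lem}\label{lem:jets}
For every $k$ there are four polynomial maps with rational coefficients from $\R^{4k+7}$ to the space of $k$-jets at $0$ of maps $\R^2\to\R^6$, with the following property. For any $\Lambda$ and any point at which Proposition~\ref{prop:frame} applies, the $k$-jet of $I$ in suitable coordinates lies in the image of one of them.
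\end{lem}

\begin{proof}
Let $\mathcal R_k$ consist of the polynomials in the $4k+7$ quantities
\[
\kappa,\quad\lambda,\quad m,\qquad E_+^ip_+,\quad E_+^i\omega_+,\quad E_-^ip_-,\quad E_-^i\omega_-\qquad(0\le i\le k).
\]
The components of $I$ lie in $\mathcal R_0$, by \eqref{dict}. So do $w_\pm=E_\pm w$ and
\[
E_\pm\kappa=\kappa w_\pm,\qquad E_\pm\lambda=\lambda(p_\pm-3-w_\pm),\qquad
E_\pm m=\lambda(p_\pm-3)-(m+1)w_\pm .
\]
Induction based on \eqref{F4} and \eqref{F1} shows that $E_\mp E_\pm^kp_\pm$ and $E_\mp E_\pm^k\omega_\pm$ lie in $\mathcal R_k$, and that $E_\pm\mathcal R_k\subset\mathcal R_{k+1}$. The formulas are universal, with rational coefficients. For each of the four pairs $(\delta,\epsilon)$, the listed quantities amount to $4k+7$ real parameters.

Let $Z_1,Z_2$ be $E_+,E_-$, or the real and imaginary parts of $E_+$. In the coordinates $(s_1,s_2)\mapsto\exp(s_2Z_2)\exp(s_1Z_1)(o)$ around a point $o$, the partial derivatives of $I$ at the origin are $Z_1^{i_1}Z_2^{i_2}I(o)$. The lemma follows.
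\end{proof}

\begin{thm}\label{thm:three}
For almost every polynomial map $F\colon\R^6\to\R^3$ of degree at most $31$, the three first-order invariants $J=F\circ I$ have the following properties. For every $\Lambda$ and all non-exceptional $\Lambda$-vacuum metrics $\g,\bg$ of rank two and of the same type,
\begin{enumerate}
\item[\rm(i)] $J$ is an immersion on an open dense subset of $\cS$;
\item[\rm(ii)] if $J$ and $\bar J$ are embeddings with the same image in $\R^3$, then $\g$ and $\bg$ are almost equivalent.
\end{enumerate}
In particular, this holds whenever the coefficients of $F$ are algebraically independent over $\mathbb Q$.
\end{thm}

\begin{proof}
Take $k=15$. The $k$-jet of a function of two variables has $136$ coefficients. By Lemma~\ref{lem:jets}, the $k$-jet of $I$ depends on $67$ parameters.

Let $\mathcal P$ be the space of polynomial maps of degree at most $2k+1=31$. An element of $\mathcal P$ can have any prescribed $k$-jet at one point and zero $k$-jet at another. To see this, multiply a map of degree $k$ by the $(k+1)$st power of an affine function which vanishes at the second point but not at the first.

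If (i) fails, then on some open set $J=\sigma\circ\phi$, where $\phi$ is a function and $\sigma$ is a curve in $\R^3$. Take a point there to which Lemma~\ref{lem:jets} applies, and normalise $\phi(0)=0$. The $k$-jets of $I,\phi,\sigma$ depend on
\[
67+135+48=250
\]
parameters. Since $I$ is an immersion, for fixed parameters the equality of the $k$-jets of $F\circ I$ and $\sigma\circ\phi$ imposes $3\cdot136=408$ independent affine conditions on $F$. Hence $F$ lies in a fixed semialgebraic subset of $\mathcal P$ of positive codimension.

In the situation of (ii), let $\varphi=\bar J^{-1}\circ J$. If $I=\bar I\circ\varphi$, then Theorem~\ref{thm:main} applies. Otherwise choose a point where $I\ne\bar I\circ\varphi$ and where Lemma~\ref{lem:jets} applies to both metrics. The $k$-jets of $I,\bar I,\varphi$ depend on
\[
67+67+270=404
\]
parameters. By the interpolation property, the equality of the $k$-jets of $F\circ I$ and $F\circ\bar I\circ\varphi$ imposes $408$ independent linear conditions on $F$. Again $F$ lies in a fixed semialgebraic set of positive codimension.

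By the Tarski--Seidenberg theorem both sets are defined over $\mathbb Q$. They are therefore contained in the zero set of a nonzero polynomial with rational coefficients.
\end{proof}

\subsection{Two invariants do not suffice}

\begin{thm}\label{thm:two}
Let $J=(J_1,J_2)$ be smooth scalar invariants of any finite order, defined wherever $C_\rho\ell_\cC\ne0$. For every $\Lambda$ there are two non-exceptional Lorentzian $\Lambda$-vacuum metrics, of rank two and of the same type, which are not almost equivalent, although $J$ has constant rank and the same image for both.
\end{thm}

\begin{proof}
Consider metrics with $\tg=2q\,dx\,dy$, with $h$ positive definite and with $\ell=e^{P-3u}$. Equations \eqref{wave} and the traces of \eqref{Eb} and \eqref{Ec} express the mixed derivatives of $u,P,Q,\ln|q|$ through lower derivatives. The remaining Einstein equations are $T_{xx}=T_{yy}=0$, where $T=\mathrm{Ric}-\Lambda\g$. By the Bianchi identity, $(rT_{xx})_y=(rT_{yy})_x=0$. It therefore suffices to impose them on the $x$-axis and the $y$-axis respectively, where they determine $q$ from $q(0,0)$.

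By the classical solvability of the Goursat problem \cite[Ch.~V]{CH}, we can thus prescribe $q(0,0)$ and the values of $u,P,Q$ on the two axes, subject to $u_xu_y\ne0$. In view of \eqref{F2} and \eqref{F3}, the data can be chosen so that $dw\wedge dv\ne0$. Such metrics are non-exceptional and of rank two.

Among all these metrics and their points, choose a metric $\g$ and a point at which the rank of $dJ$ is maximal. Take this point as the origin. If the rank is one, name the coordinates so that $J_x\ne0$. Let $N\ge3$ exceed the order of $J$ by at least two. Define $\bg$ by adding $y^N$ to $P$ on the $y$-axis and keeping the other data.

The $y$-derivatives of order less than $N$ satisfy ordinary differential equations along the $x$-axis, with unchanged initial values. Hence $J=\bar J$ and $dJ=d\bar J$ on that axis. By maximality, $J$ and $\bar J$ have the same constant rank near the origin. Their images have the same germ: a point, the image of the $x$-axis, or an open set. Shrink both orbit spaces around the origin so that the images coincide and $(w,v)$ is injective on each.

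Since $dP=dv+3\,du$, the function $E_+^NP+E_-^NP$ is a scalar invariant. If the metrics were almost equivalent, it would be the same function of $(w,v)$ for both on a dense set, hence also at the origin. But its values at the origin differ by $N!/u_y^N\neq0$.
\end{proof}

\section{Conclusions}

First-order invariants do not classify arbitrary metrics with two commuting Killing vectors, but they do classify the $\Lambda$-vacuum ones outside the families (E1)--(E3). This holds for every $\Lambda$, every signature and every rank, with or without orthogonal transitivity. The order cannot be lowered, since there are no non-constant invariants of order zero. In rank two, a single relation among three invariants is enough, and three is the minimum.

Two questions remain open here. We do not know whether $\Upsilon$ can be omitted, or replaced by $\Theta_{\rm I}^2$, when the inequalities of Remark~\ref{rem:five} fail. It would also be useful to have a triple of low degree with the properties stated in Theorem~\ref{thm:three}.

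\end{document}
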